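\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}
\title{Stable Bubble-Droplet Molecules: Existence, Speed Limit and Broken Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a planar immiscible Bose-Einstein condensate has stable bubble-droplet solitary waves of least energy at every impulse, once the droplet exceeds an explicit critical mass. Lighter droplets, and miscible ones, bind above a critical impulse. Above the critical mass the speeds fill an interval that ends strictly below the speed of sound, at a value of order $\sqrt{\ln N/N}$ for large mass $N$. Over a wide range of large impulses heavy droplets break mirror symmetry: the droplet carries a net circulation, which is balanced by almost empty vortices outside it.
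\end{abstract}

\maketitle

\emph{Introduction.-} Mixtures of Bose-Einstein condensates support coherent structures in which one species fills a density depression of the other \cite{review}. Examples are dark-bright solitons \cite{BA}, solitary wave complexes \cite{ngb} and vortices with massive cores \cite{massive}.

A basic problem is to decide when such a composite object holds together as it moves. Yin, Berloff, P\'erez-Garc\'{\i}a, Brazhnyi and Michinel \cite{Yin} computed a family of planar solitary waves in an immiscible mixture. It starts at a bubble at rest, reaches a maximum velocity that decreases with the droplet mass, and ends in pairs of filled vortices. Later simulations treated accelerated bubbles \cite{Sasaki} and the exchange of atoms between a filled and an empty core \cite{Yin2}.

For one component, the waves of Jones and Roberts \cite{jr} are now understood rigorously. Energy minimizers exist at every nonzero impulse and are mirror symmetric \cite{BGS}, they form a stable set \cite{CM}, and they are unique at large impulse \cite{CP}. Travelling waves exist at every subsonic speed \cite{Gui}. For two components, existence results are available when the second species has no self-interaction \cite{GC}, and in one dimension in the miscible regime \cite{LM}. The minimization in Ref.~\cite{LM}, which follows Alhelou \cite{GC}, fixes the impulse of the first component alone. That quantity is not conserved, so stability is left open there, as is the immiscible regime.

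In this letter we solve the planar minimization problem at fixed mass and \emph{total} impulse, for all repulsive couplings. We then find the order of the maximum velocity of the minimizers, and show that heavy ones lose the symmetry of their scalar counterparts.

\emph{Physical system.-} We consider, for $\mathbf r=(x,y)\in\mathbb R^2$,
\begin{subequations}\label{GP}
\begin{align}
i\partial_t\psi_1&=-\tfrac12\nabla^2\psi_1+(|\psi_1|^2+\alpha|\psi_2|^2-1)\psi_1,\\
i\partial_t\psi_2&=-\tfrac12\nabla^2\psi_2+(\alpha|\psi_1|^2+\beta|\psi_2|^2)\psi_2,
\end{align}
\end{subequations}
with $\alpha>0$ and $\beta\ge0$. The speed of sound is $1$, and immiscibility means $\alpha^2>\beta$. The planar waves of Ref.~\cite{Yin} have $\beta=1$. For $(\psi_1,\psi_2)=(u,v)$ we write
\[
\rho=|u|,\qquad \eta=1-\rho^2,\qquad \mathbf J=\Ima(u^*\nabla u),\qquad w=|v|,\qquad m=w^2 .
\]
A \emph{state} has $\nabla u,\eta\in L^2$ and $v\in H^1$. Its energy, mass and impulse are
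\begin{equation}
E=E_0(u)+\int\Big[\tfrac12|\nabla v|^2+\alpha\rho^2m+\tfrac\beta2m^2\Big],\qquad N=\int m,\qquad p=q+p_2 .
\end{equation}
Here $E_0(u)=\frac12\int(|\nabla u|^2+\eta^2)$, $p_2=\int\Ima(v^*\partial_xv)$, and $q$ is defined below. The norm of $L^2$ is $\|\cdot\|$, and $c,C$ are positive constants that may change from line to line.

We need a uniform version of G\'erard's description of the energy space \cite{Gerard}. Every sequence with bounded $E_0$ has a subsequence of the form
\begin{equation}\label{rep}
u=e^{i\Theta}(1+z),\qquad\text{with $\mathbf A=\nabla\Theta$ and $z$ bounded in $H^1$.}
\end{equation}
To see this, let $\tilde u(\mathbf r)$ be the average of $u$ on the unit disc about $\mathbf r$, so that $\|\nabla\tilde u\|$ and $\|u-\tilde u\|$ are at most $\|\nabla u\|$. If $|\tilde u(\mathbf r)|<1/2$, Poincar\'e's inequality shows that this disc carries energy at least $c$. Along a subsequence, all such points therefore lie in a bounded number of discs of fixed radius whose mutual distances diverge. The winding of $\tilde u$ around each disc is eventually zero, since otherwise the energy of the surrounding annuli would diverge logarithmically. Thus $\tilde u=|\tilde u|e^{i\theta}$ outside the discs, and there $|u-e^{i\theta}|\le2|u-\tilde u|+|\eta|$. Extend $\theta$ into the discs with bounded $\|\nabla\theta\|$ and mollify it to get $\Theta$. Then $\nabla\Theta$ is bounded in $H^1\cap L^\infty$ and $u-e^{i\Theta}$ in $L^2$, which gives (\ref{rep}). Constant sequences show that every state has this form.

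The current $\mathbf J$ need not be integrable. As in Ref.~\cite{CM}, we set $\mathbf q(u)=\int\mathbf g$ and $q=q_x$, where $\mathbf g$ is any integrable field such that $\mathbf J-\mathbf g$ is a gradient. By (\ref{rep}) one choice is $\mathbf g=\Ima(z^*\nabla z)-\eta\mathbf A$, so $\mathbf q$ is bounded when $E_0$ is. The choice does not matter: the Fourier transform of an integrable gradient is continuous and longitudinal, and hence vanishes at the origin. For $h\in H^1$, discarding the gradient $\nabla\Ima(u^*h)$ gives
\begin{equation}\label{dq}
\mathbf q(u+h)-\mathbf q(u)=\int\Ima[h^*\nabla(2u+h)].
\end{equation}

Let $e(p,N)$ be the infimum of $E$ at given $p$ and $N>0$. A state attaining it is a \emph{ground state}. For the scalar problem, Chiron and Pacherie \cite{CP} proved
\begin{equation}\label{scalar}
e_0(k):=\inf\{E_0(u):q(u)=k\}=2\pi\ln k+O(1),\qquad k\to\infty .
\end{equation}
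Their units differ from ours by a dilation and a constant factor in $q$, which affects only the $O(1)$ term.

The phase of $v$ can be eliminated, much as in polaron theory \cite{LLP}. If $v=\tilde ve^{ip_2x/N}$, then $\|\nabla v\|^2=\|\nabla\tilde v\|^2+p_2^2/N$, and $\|\nabla\tilde v\|\ge\|\nabla w\|$ with equality for $\tilde v=w$. Hence
\begin{equation}\label{Phi}
e(p,N)=\inf\Phi,\qquad \Phi=E(u,w)+\frac{(p-q(u))^2}{2N},
\end{equation}
over pairs $Z=(u,w)$ with $w$ real and $\int w^2=N$. The Euler-Lagrange equations are
\begin{subequations}\label{TW}
\begin{align}
iU\partial_xu&=\tfrac12\nabla^2u+(\eta-\alpha m)u,\label{TWa}\\
\lambda w&=-\tfrac12\nabla^2w+(\alpha\rho^2+\beta m)w,\label{TWb}
\end{align}
\end{subequations}
with $U=(p-q)/N$. For $v=we^{iUx}$ and $\Lambda=\lambda-U^2/2$ these are the equations of Ref.~\cite{Yin} for a wave of speed $U$.

\emph{Stable molecules.-} The sharp Gagliardo-Nirenberg inequality \cite{Weinstein} reads $\int w^4\le(2/N_T)\|w\|^2\|\nabla w\|^2$, where $N_T\approx11.70$ is the mass of the Townes soliton. Put
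\[
N_c=\frac{N_T}{2(\alpha^2-\beta)}\quad\text{if }\alpha^2>\beta,\qquad N_c=\infty\quad\text{otherwise}.
\]
For droplets at rest this threshold is familiar from Ref.~\cite{Townes}. For $\alpha=1.2$ and $\beta=1$, as in Ref.~\cite{Yin}, it is about $13.3$.

\textbf{Theorem 1.} \emph{(a) If $N>N_c$, ground states exist for every $p$. (b) If $N\le N_c$, there is $p_c\in[0,N)$, positive when $N<N_c$, such that they exist for $|p|>p_c$ and do not exist for $|p|<p_c$ or $p=0$.}

\emph{In both ranges of existence, every ground state is a smooth solution of (\ref{TW}) with $|U|<1$, $Up\ge0$, $w>0$ and $v=we^{iUx}$ up to a constant phase. Moreover, any sequence of states whose energy, impulse and mass tend to $e(p,N)$, $p$ and $N$ has a subsequence that converges, after translations, to a ground state:}
\begin{equation}\label{conv}
\|\nabla(u_n-u)\|+\|\eta_n-\eta\|+\|v_n-v\|_{H^1}\to0 .
\end{equation}

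The last property gives orbital stability in the sense of Cazenave and Lions \cite{CL}. A solution of (\ref{GP}) that conserves $E$, $p$ and $N$, with values close to those of a ground state, stays close to the set of ground states for as long as it exists.

To describe configurations made of distant pieces, assign to a pair the triple $X=(E,q,M)$, with $M=\int w^2$. Let $\mathcal S\subset\mathbb R^3$ be the closure of the set of these triples. In the variables $Y=(\mathbf A,z,w)\in H^1$, the entries of $X$ are integrals of polynomials in $Y$ and $\nabla Y$. The monomials have degree two, three or four, and those of degree above two contain at most one derivative. Local compactness of the Sobolev embedding therefore gives
\begin{equation}\label{split}
X(Y_n)=X(Y)+X(Y_n-Y)+o(1)\qquad\text{if }Y_n\rightharpoonup Y\text{ in }H^1 .
\end{equation}
Adding distant translates shows that $\mathcal S$ is closed under addition. Multiplying $w$ by factors close to $1$ shows that $e(p,N)$ is also the infimum of $\Phi$ on $\mathcal S\cap\{M=N\}$.

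The set $\mathcal S$ contains the \emph{cloud} $(\alpha M,0,M)$, obtained by spreading $w$ with $u=1$. It also contains the \emph{sound wave} $(|k|,k,0)$. For the latter take $u=\sqrt{1-\eta}\,e^{i\theta}$, with $\theta=\varepsilon^{1/2}\theta_0(\varepsilon x,\varepsilon^2y)$, $\theta_0\in C_c^\infty$ and $\eta=\mp\partial_x\theta$, and let $\varepsilon\to0$. Thus
\begin{equation}
e(p,N)\le e_\infty(p,N):=\alpha N+\min_k\Big[|k|+\frac{(p-k)^2}{2N}\Big].
\end{equation}
The minimum equals $p^2/2N$ for $|p|\le N$ and $|p|-N/2$ otherwise.

We now find where $e<e_\infty$. Given $h,\theta_0,w_0\in C_c^\infty$ with $\int w_0^2=N$, take $\eta=L^{-2}h(\mathbf r/L)$, $\theta=L^{-1}\theta_0(\mathbf r/L)$ and $w=L^{-1}w_0(\mathbf r/L)$. For $|p|\le N$,
\begin{equation}\label{trial}
\Phi-e_\infty=\frac1{2L^2}\int\Big[|\nabla w_0|^2+\beta w_0^4+|\nabla\theta_0|^2+h^2-2\alpha hw_0^2+\frac{2p}Nh\,\partial_x\theta_0\Big]+O(L^{-4}).
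\end{equation}
At $p=N$ choose $h=-\partial_x\theta_0$, so that the last four terms become $(\partial_y\theta_0)^2+2\alpha w_0^2\partial_x\theta_0$. Take $\theta_0=-Bx$ on the support of $w_0$, with $B$ large, and cut it off very slowly in $y$. The integral is then negative. So $e<e_\infty$ at $p=N$, and adding sound extends this to $p>N$.

By (\ref{Phi}), $e-p^2/2N$ is an infimum of affine functions of $p$. On $[-N,N]$ the difference $e-e_\infty$ is therefore continuous, concave, even and nonpositive. Its zero set is either empty or an interval $[-p_c,p_c]$ with $p_c<N$.

If $N>N_c$, take $p=0$, $\theta_0=0$ and $h=\alpha w_0^2$, with $w_0$ almost optimal in the Gagliardo-Nirenberg inequality. Then (\ref{trial}) is negative, so the zero set is empty. If $N\le N_c$, every pair satisfies
\begin{equation}\label{pos}
E-\alpha N=\tfrac12\int\big[|\nabla u|^2+(\eta-\alpha m)^2\big]+\tfrac12\int\big[|\nabla w|^2-(\alpha^2-\beta)w^4\big]>0 .
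\end{equation}
Hence $e(0,N)=\alpha N$, and this value is not attained. For a minimizer at $|p|<p_c$, the function $p'\mapsto E+(q^2-2p'q)/2N$ would have the local minimum $\alpha N$ at $p'=p$. This forces $q=0$ and $E=\alpha N$, contradicting (\ref{pos}).

If $N<N_c$, we can keep a small part of $\eta^2$ out of the square in (\ref{pos}) and obtain $E-\alpha N\ge cE_0$. For small $E_0$ no discs occur in the proof of (\ref{rep}), and (\ref{dq}) applied to $e^{i\theta}$ gives $|q|\le CE_0$. Now $\Phi<e_\infty$ implies $cE_0<(2pq-q^2)/2N\le p^2/2N$. For small $p$ this yields $cE_0<C|p|E_0/N$, which is impossible. So $p_c>0$.

It remains to prove that $e<e_\infty$ implies the existence and the other properties stated in Theorem~1.

\emph{Fragments.-} Take a sequence as in Theorem~1 and write $(u_n,w_n)$ in the variables $Y_n$. Along a subsequence $X(Y_n)$ tends to a minimizer $X_*=(E_*,q_*,N)$ of $\Phi$. Put $U=(p-q_*)/N$. Suppose that $X_*-X\in\mathcal S$, and replace $X$ by any element of $\mathcal S$ with the same mass. By minimality, the changes in energy and impulse satisfy
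\begin{equation}\label{ex}
\delta E-U\delta q+\frac{(\delta q)^2}{2N}\ge0 .
\end{equation}
Replacing $X=0$ by weak sound shows that $|U|\le1$.

We use the profile decomposition of bounded sequences in $H^1(\mathbb R^2)$ \cite{HK}. Along a subsequence, $Y_n=\sum_{j\le k}Y^j(\cdot-\mathbf a_n^j)+R_n^k$ for every $k$. Here $Y^k$ is the weak limit of both $Y_n(\cdot+\mathbf a_n^k)$ and $R_n^{k-1}(\cdot+\mathbf a_n^k)$. In the limit $n\to\infty$, the $H^1$ norm of $R_n^k$ is bounded uniformly in $k$, while its $L^3$ and $L^4$ norms tend to zero as $k\to\infty$. By (\ref{split}),
\[
X_*=\sum_{j\le k}X(Y^j)+X^k,\qquad X^k=(E^k,q^k,M^k)\in\mathcal S .
\]
The quadratic parts of $E-\alpha M$ and of $q$ are
\[
\int\Big[\tfrac12|\nabla\Rea z|^2+\tfrac12|\nabla w|^2+\tfrac12|\mathbf A+\nabla\Ima z|^2+2(\Rea z)^2\Big]
\quad\text{and}\quad 2\int\Rea z\,(A_x+\partial_x\Ima z).
\]
The first dominates the modulus of the second, so
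\begin{equation}\label{rest}
E^k\ge\alpha M^k+|q^k|-o(1),\qquad k\to\infty .
\end{equation}

A pair with constant $u$ and $w=0$ is trivial and has $X=0$. We call a nontrivial pair $Z$ with $w\ge0$ a \emph{fragment} if $X_*-X(Z)\in\mathcal S$. Each profile that represents a nontrivial pair is a fragment. There is at least one, since otherwise (\ref{rest}) would give $e\ge e_\infty$.

By (\ref{dq}) and (\ref{ex}), all fragments solve (\ref{TW}) with the same $U$. Elliptic estimates on unit discs show that they are smooth and bounded, with bounded derivatives. By the maximum principle, either $w>0$ or $w\equiv0$. Rotating a fragment changes only the direction of $\mathbf q$, so (\ref{ex}) gives
\begin{equation}\label{align}
\mathbf q=(q,0)\quad\text{and}\quad Uq\ge0,\qquad\text{if }U\ne0 .
\end{equation}
The variation $(u(\mathbf r/s),w(\mathbf r/s)/s)$ gives the virial identity
\begin{equation}\label{virial}
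\int(\eta^2-|\nabla w|^2-\beta m^2)=Uq .
\end{equation}

We obtain the far field in Fourier space, following Gravejat's treatment of scalar waves \cite{Gravejat}. Multiplying (\ref{TWa}) by $u^*$ gives
\begin{equation}\label{hydro}
\nabla\cdot\mathbf J=-U\partial_x\eta,\qquad
\eta-\tfrac14\nabla^2\eta+UJ_x=f:=\tfrac12|\nabla u|^2+\eta^2+\alpha\rho^2m .
\end{equation}
The number $F=\int f$ is finite and positive. Write the wave vector as $\boldsymbol\xi=\xi\boldsymbol\omega$, with $\boldsymbol\omega=(\cos\gamma,\sin\gamma)$, and put $\boldsymbol\tau=(-\sin\gamma,\cos\gamma)$ and $\Gamma=1-U^2\cos^2\gamma$. Since $\mathbf J-\mathbf g$ is a gradient, (\ref{hydro}) yields
\begin{equation}\label{FT}
\hat{\mathbf J}=-U\cos\gamma\,\hat\eta\,\boldsymbol\omega+(\boldsymbol\tau\cdot\hat{\mathbf g})\boldsymbol\tau,\qquad
\hat\eta=\frac{\hat f+U\sin\gamma\;\boldsymbol\tau\cdot\hat{\mathbf g}}{\Gamma+\xi^2/4}.
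\end{equation}
The functions $\hat f$ and $\hat{\mathbf g}$ are bounded and continuous, with values $F$ and $\mathbf q$ at the origin.

If $|U|=1$, then $|\hat\eta|\ge c\xi^{-2}$ for $|\sin\gamma|\le\xi$ and small $\xi$, contradicting $\eta\in L^2$. Hence $|U|<1$, and both $\hat{\mathbf J}$ and $(1+\xi^2)\hat\eta$ are bounded. For $U\ne0$, Eqs.~(\ref{align}) and (\ref{FT}) give, as $\xi\to0$,
\begin{equation}\label{dipole}
\hat\eta\to\frac{F-Uq\sin^2\gamma}{\Gamma}=\frac{d-q\Gamma}{U\Gamma},\qquad d=UF+(1-U^2)q\ne0 .
\end{equation}
The dipole moment $d$ cannot vanish because $F>0$ and $Uq\ge0$.

For $U=0$ we shall use dilations. In this case $w\not\equiv0$, since otherwise (\ref{virial}) and (\ref{hydro}) give $f=0$. Combining (\ref{TWb}) with (\ref{virial}) gives $\int(\frac12\eta^2+\alpha\rho^2m+\frac\beta2m^2)=\lambda M$. For $s\ge1$ let $Z^{(s)}$ be $Z(\mathbf r/s)$, rotated so that $q$ keeps its value. This is possible because dilation multiplies $\mathbf q$ by $s$. Gradient energy is invariant under dilation, so
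\begin{equation}\label{dil}
X(Z^{(s)})=X(Z)+(s^2-1)M\,(\lambda,0,1).
\end{equation}

\emph{Long-range attraction.-} We now show that a fragment attracts any other fragment, and also captures the cloud. Binding through a product ansatz and multipole forces is an idea known from the Skyrme model \cite{MSS}. Here we average over large separations, which removes the need for pointwise decay estimates.

Let $V\in L^2$ be real. Suppose that $\hat V$ is bounded and tends to a smooth, nonconstant function of $\gamma$ as $\xi\to0$. Then there is a smooth $\kappa\not\equiv0$ of zero mean such that, in polar coordinates $(r,\vartheta)$,
\begin{equation}\label{far}
\lim_{R\to\infty}\int V(\mathbf r)\zeta(\mathbf r/R)\,d\mathbf r=\int\frac{\kappa(\vartheta)}{r^2}\zeta(\mathbf r)\,d\mathbf r
\qquad\text{for all }\zeta\in C_c^\infty(\mathbb R^2\setminus\{0\}).
\end{equation}
Indeed, Parseval's identity and dominated convergence let us replace $\hat V$ by its angular limit. A smooth function of $\gamma$ is a constant plus the transform of a principal value kernel $\kappa/r^2$, with $\kappa$ smooth and of zero mean \cite{Stein}.

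Suppose that two profiles $Z_1,Z_2$ are nontrivial. Translate $Z_2$ by $\mathbf a$ and replace both by $u=u_1u_2$, $w=(m_1+m_2)^{1/2}$. Then
\begin{gather*}
\eta=\eta_1+\eta_2-\eta_1\eta_2,\qquad
\mathbf J=\mathbf J_1+\mathbf J_2-\eta_2\mathbf J_1-\eta_1\mathbf J_2,\qquad
|\nabla w|^2\le|\nabla w_1|^2+|\nabla w_2|^2,\\
|\nabla u|^2=\rho_2^2|\nabla u_1|^2+\rho_1^2|\nabla u_2|^2+\tfrac12\nabla\eta_1\cdot\nabla\eta_2+2\mathbf J_1\cdot\mathbf J_2 .
\end{gather*}
It follows that $\delta q(\mathbf a)=-\int(\eta_2J_{1x}+\eta_1J_{2x})$ and
\[
\delta E\le\int\Big[\mathbf J_1\cdot\mathbf J_2+\eta_1\eta_2+\tfrac14\nabla\eta_1\cdot\nabla\eta_2-\eta_2f_1-\eta_1f_2+\tfrac12\eta_1^2\eta_2^2+\beta m_1m_2\Big].
\]
Eliminating $f_1$ and $f_2$ with (\ref{hydro}), we get
\begin{equation}\label{W}
\delta E-U\delta q\le W(\mathbf a):=\int\Big[\mathbf J_1\cdot\mathbf J_2-\eta_1\eta_2-\tfrac14\nabla\eta_1\cdot\nabla\eta_2+\tfrac12\eta_1^2\eta_2^2+\beta m_1m_2\Big].
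\end{equation}
As functions of $\mathbf a$, both $W$ and $\delta q$ are sums of correlations of functions whose transforms lie in $L^2\cap L^\infty$. So both lie in $L^2$ and have bounded transforms. The last two terms of $W$ have continuous transforms. For $U\ne0$, Eqs.~(\ref{FT}) and (\ref{dipole}) therefore give, up to additive constants,
\[
\hat W\to q_1q_2\sin^2\gamma-\frac{(d_1-q_1\Gamma)(d_2-q_2\Gamma)}{U^2\Gamma}=\text{const}-\frac{d_1d_2}{U^2\Gamma}.
\]
This is not constant. For $U=0$ the limit is $\text{const}+(\boldsymbol\tau\cdot\mathbf q_1)(\boldsymbol\tau\cdot\mathbf q_2)$, which is not constant if $\mathbf q_1$ and $\mathbf q_2$ are both nonzero.

In these cases apply (\ref{far}) to $W$, with a nonzero $\zeta\ge0$ supported where $\kappa<0$. Since $\delta q\in L^2$, we have $\int(\delta q)^2\zeta(\mathbf a/R)\,d\mathbf a\to0$. Hence $W+(\delta q)^2/2N<0$ for some $\mathbf a$, contradicting (\ref{ex}).

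There remains the case $U=0$ with, say, $\mathbf q_1=0$. Exchanging a little mass between $w_1$ and $w_2$ shows that $\lambda_1=\lambda_2$. Replace both fragments by the $Z_2^{(s)}$ of mass $M_1+M_2$. By (\ref{dil}) this keeps $q$ and saves the gradient energy of $Z_1$, again contradicting (\ref{ex}).

So exactly one profile $Z$ is nontrivial, and $X_*=X(Z)+(E',q',M')$ with $E'\ge\alpha M'+|q'|$ by (\ref{rest}). Replace the remainder by the cloud and sound $(\alpha M'+t|q'|,tq',M')$, with $t\le1$ close to $1$. Because $|U|<1$, Eq.~(\ref{ex}) forces $q'=0$ and $E'=\alpha M'$. We claim that $M'=0$.

Suppose that $M'>0$ and $U\ne0$. Move a little mass out of the cloud by replacing $m$ with $m+\varepsilon\zeta^2$. To first order in $\varepsilon$, Eq.~(\ref{ex}) requires
\[
\int\Big[\tfrac12|\nabla\zeta|^2+(\beta m-\alpha\eta)\zeta^2\Big]\ge0 .
\]
By (\ref{dipole}), Eq.~(\ref{far}) applies to $V=\beta m-\alpha\eta$. Using $\zeta(\mathbf r/R)$ we conclude that $\int(\frac12|\nabla\zeta|^2+\kappa\zeta^2/r^2)\ge0$. However, in the plane such a potential always binds, as is known for a point dipole \cite{dipole}. Take $\zeta=\zeta_0(\ell^{-1}\ln r)\,(1-t\kappa)$, with $\zeta_0\in C_c^\infty(\mathbb R)$ and $\int\zeta_0^2=1$. The integral equals
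\[
\ell\Big[-2t\int\kappa^2d\vartheta+O(t^2)\Big]+O(1/\ell),
\]
which is negative for small $t>0$ and large $\ell$.

Suppose instead that $M'>0$ and $U=0$. Exchange of mass with the cloud gives $\lambda=\alpha$. By (\ref{dil}), $Z^{(s)}$ is then a fragment for $s$ slightly above $1$. So both $Z$ and $Z(\mathbf r/s)$ solve (\ref{TWa}), which forces $\nabla^2u=0$. Then $u$ is constant and $m=0$, a contradiction.

We have shown that $X(Z)=X_*$. After translation, a subsequence of $(u_n,w_n)$ converges to $Z$ weakly in $H^1_{\rm loc}$. Each term of $E$ is lower semicontinuous and their sum converges, so each term converges. Together with the convergence of the mass, this gives (\ref{conv}) with $w$ in place of $v$.

Minimality also forces $\|\nabla\tilde v_n\|-\|\nabla w_n\|\to0$. A subsequence of $\tilde v_n$ converges in $L^2$ to some $\tilde v$ with $|\tilde v|=w$, and $\|\nabla w\|\le\|\nabla\tilde v\|\le\lim\|\nabla\tilde v_n\|=\|\nabla w\|$. So the convergence holds in $H^1$, and $\tilde v$ has constant phase because $w>0$. Finally, $Up=Uq+NU^2\ge0$. Applying all this to constant sequences gives the properties of an arbitrary ground state. Theorem~1 is proved.

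\emph{Maximum velocity.-} The computations of Ref.~\cite{Yin} indicate a speed limit that decreases with the droplet mass. For ground states we can prove that a limit exists and find its order.

\textbf{Theorem 2.} \emph{For $N>N_c$, the speeds of the ground states with $p\ge0$ form exactly an interval $[0,U_{\max}]$, with $0<U_{\max}<1$. If $\alpha^2>\beta>0$, there is $c=c(\alpha,\beta)>0$ such that, as $N\to\infty$,}
\begin{equation}\label{law}
c\sqrt{\frac{\ln N}N}\le U_{\max}\le(1+o(1))\sqrt{\frac{2\pi\ln N}N}.
\end{equation}

Write $e(p)=e(p,N)$. Using a ground state of speed $U$ as a trial pair in (\ref{Phi}) gives
\begin{equation}\label{par}
e(p+k)\le e(p)+Uk+\frac{k^2}{2N}\qquad\text{for all }k .
\end{equation}
So $e$ is locally Lipschitz, and $e'=U$ almost everywhere. Since $q$ is bounded at bounded energy, $e(p)\to\infty$ as $p\to\infty$. Hence the supremum $U_{\max}$ of the speeds is positive.

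By (\ref{virial}), $U(p-N)\le Uq\le2e(p)\le2\alpha N+2e_0(p)$. With (\ref{scalar}) this shows that $U\to0$ as $p\to\infty$. The compactness in Theorem~1 and the relation $U=p_2/N$ now show that $U_{\max}$ is attained at some $\bar p$. In particular $U_{\max}<1$. At $p=0$ we have $U=0$ by (\ref{align}), so $\bar p>0$.

Given $0<U'<U_{\max}$, minimize $e(p)-U'p$ on $[0,\bar p]$. Equation~(\ref{par}) excludes both endpoints. At an interior minimum it gives $(U-U')k+k^2/2N\ge0$ for small $k$ of either sign, so $U=U'$.

For the upper bound, add a distant scalar wave of impulse $k=NU$ in (\ref{ex}). This gives
\[
\tfrac12NU^2\le e_0(NU)\le2\pi\ln(2+NU)+C .
\]
Using $U<1$ on the right shows that $NU\le C\sqrt{N\ln N}$. Inserting this estimate gives the upper bound in (\ref{law}). Physically, a faster droplet could lower its energy by giving its impulse to a vortex pair.

\emph{Heavy droplets.-} From now on $\alpha^2>\beta>0$, $N$ is large, and constants do not depend on $N$. We first show that a state of low energy has essentially one droplet, and then derive the lower bound in (\ref{law}). Write
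\begin{gather*}
E(u,w)=\sqrt\beta N+T+K+\Pi,\qquad T=\tfrac12\int\frac{|\mathbf J|^2}{\rho^2},\qquad K=\tfrac12\int(|\nabla\rho|^2+|\nabla w|^2),\\
\Pi=\int G,\qquad G=\tfrac12(\eta-\sqrt\beta\,m)^2+(\alpha-\sqrt\beta)\rho^2m .
\end{gather*}
The number $I=e(0)-\sqrt\beta N$ is the minimum of $K+\Pi$ at mass $N$. A disc with $\rho=0$, $m=\beta^{-1/2}$ and a wall of unit width shows that $I\le C\sqrt N$. If a real pair has mass at least $\nu N$, with $0\le\nu\le1$, dilating it to mass $N$ gives
\begin{equation}\label{dil2}
\nu I\le\nu K+\Pi .
\end{equation}

Since $\sqrt\beta\,m\le1+\sqrt{2G}$, we have $m\le C(1+G)$ and $\eta^2+m^2\le C(G+m)$. Also $G\ge cm$ for $\rho\ge\frac12$, and $G\ge c$ for $\frac12\le\rho\le\frac34$. Fix a smooth nondecreasing $\chi$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[\frac34,\infty)$. Then $|\nabla\chi(\rho)|\le C|\nabla\rho|\sqrt G$. Apply the Sobolev inequality $\|\varphi\|\le C\int|\nabla\varphi|$ to $\varphi=1-\chi(\rho)$. With all integrals taken over the plane, or all over a half-plane, we obtain
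\begin{equation}\label{iso}
\int m\le C\,\text{area}\{\rho<\tfrac12\}+C\Pi\le C(1+K)\Pi .
\end{equation}

Suppose that a pair of mass $N$ has $E\le e(0)+B\ln N$, with $B$ fixed. Then $T\le B\ln N$ and $K+\Pi\le I+B\ln N$. Choose the origin so that each coordinate axis bisects the mass. We claim that, for a disc $D$ of radius $C\sqrt N$ about the origin,
\begin{equation}\label{conf}
\int_{\mathbb R^2\setminus D}\mathcal H\le C\ln^2N,\qquad
\mathcal H=\tfrac12|\nabla\rho|^2+\tfrac12|\nabla w|^2+G+m .
\end{equation}

The proof adapts the cutting argument used for isoperimetric sets. For $t\ge0$, let $K_t$, $\Pi_t$ and $\nu N$ be the parts of $K$, $\Pi$ and $N$ in $\{x>t\}$, so that $\nu\le\frac12$. Their sum is $H(t)=\int_{x>t}\mathcal H$. Cut $(\rho,w)$ along $x=t$, and continue each half linearly to $(1,0)$ across a unit strip. By the pointwise bounds above, this adds at most $C|H'(t)|$ to $K+\Pi$, for almost every $t$. Applying (\ref{dil2}) to the left and right halves gives
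\[
K_t+\Pi_t\le B\ln N+\nu I+C|H'|,\qquad \nu I\le\nu K_t+\Pi_t+C|H'| .
\]
Adding these yields $K_t\le C(\ln N+|H'|)$. By (\ref{iso}) and the bounds $I,\Pi_t\le C\sqrt N$, we have $\nu I\le C(1+K_t)$. So $\Pi_t$ obeys the same estimate as $K_t$. Using (\ref{iso}) again,
\[
\sqrt H\le C(1+K_t+\Pi_t)\le C_0(\ln N-H').
\]
Thus $\sqrt H$ decreases at a rate of at least $1/(4C_0)$ until it falls below $2C_0\ln N$. Since $H(0)\le CN$, this happens within a distance $C\sqrt N$. The same argument in the other three directions proves (\ref{conf}).

Next we show that, for some fixed small $\varepsilon\in(0,1]$,
\begin{equation}\label{qb}
E\le e(0)+\varepsilon\ln N\quad\Longrightarrow\quad|q|\le C\sqrt{N\ln N}.
\end{equation}
We use (\ref{conf}) with $B=1$, so that the constants do not depend on $\varepsilon$. Put $\sigma=\chi(\rho)u/\rho$. Then $|\nabla\sigma|\le b_1+b_2$, where $b_1=\chi(\rho)|\mathbf J|/\rho^2$ and $b_2=|\nabla\chi(\rho)|$ satisfy
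\[
\|b_1\|^2\le8\varepsilon\ln N,\qquad \int(b_2+b_2^2)\le C\sqrt N,\qquad
\int_{\mathbb R^2\setminus D}(b_2+1-|\sigma|)\le C\ln^2N .
\]
Let $S(L)$ be the supremum of $L^{-1}\int b_1$ over discs of radius $L$. Bounding the indicator of a disc by a Gaussian and using the Cauchy-Schwarz inequality, we find
\[
S(L)^2\le C\Big(L\int|\hat b_1|e^{-L^2\xi^2/4}d\boldsymbol\xi\Big)^2\le C\int|\hat b_1|^2L\xi\,e^{-L^2\xi^2/4}d\boldsymbol\xi .
\]
Hence $\int_0^\infty S^2\,dL/L\le C\varepsilon\ln N$, and $S(L)^2\le C\varepsilon$ for some $L\in[N^{1/8},N^{1/4}]$.

Let $\sigma_L$ be the average of $\sigma$ on discs of this radius. Outside the doubled disc $2D$, Poincar\'e's inequality in $L^1$ gives
\[
1-|\sigma_L|\le CS(L)+CL^{-1}\ln^2N\le\tfrac12
\]
if $\varepsilon$ is small. By Young's inequality, the $L^2$ norm of $\nabla\sigma_L$ in this region is at most $\|b_1\|+CL^{-1}\ln^2N$. Since this norm is finite, $\sigma_L$ has no winding, and $\sigma_L=|\sigma_L|e^{i\Theta}$ outside $2D$. Extending $\Theta$ by inversion in the boundary of $2D$, we get $\|\nabla\Theta\|\le C\sqrt{\ln N}$.

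The function $h=\sigma-e^{i\Theta}$ satisfies $|h|\le2$ everywhere, and $|h|\le2|\sigma-\sigma_L|+1-|\sigma|$ outside $2D$. As $\|\sigma-\sigma_L\|\le L\|\nabla\sigma\|\le C\sqrt N$, it follows that $\|h\|\le C\sqrt N$. Since $q(e^{i\Theta})=0$, Eq.~(\ref{dq}) gives
\[
|q(\sigma)|\le\|h\|\,(\|b_1\|+\|\nabla\Theta\|)+2\int b_2\le C\sqrt{N\ln N}.
\]
Finally $|\mathbf J(u)-\mathbf J(\sigma)|\le C|\eta||\mathbf J|/\rho$ and $\|\eta\|^2\le CN$, so $|q(u)-q(\sigma)|\le C\sqrt{NT}$. This proves (\ref{qb}).

Now take $p=C_1\sqrt{N\ln N}$ with $C_1$ large. Every pair has $E\ge e(0)$, so (\ref{Phi}) and (\ref{qb}) give $e(p)\ge e(0)+\varepsilon\ln N$. On the other hand $e(p)-e(0)\le U_{\max}\,p$. This gives the lower bound in (\ref{law}) and completes Theorem~2.

\emph{Asymmetric molecules.-} Scalar ground states are symmetric about their line of motion \cite{BGS}. Unequally filled vortices have been studied as dynamical states \cite{Yin2} and as rotating states \cite{asym}. We show that, for a heavy droplet, asymmetry is forced by energy minimization.

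\textbf{Theorem 3.} \emph{Let $\alpha^2>\beta>0$ and $0<\delta<\frac12$. Let $N$ be sufficiently large and $N^{1/2+\delta}\le p\le N^{1/\delta}$. For every ground state there is a circle of radius at most $N^{1/2+\delta/2}$ which encloses all the droplet mass except $O(\ln^2N)$, and on which $\psi_1$ has nonzero winding number. No ground state is symmetric about a line parallel to the $x$ axis.}

The winding at infinity is zero. So the opposite circulation is carried by vortices outside the circle, where there are almost no atoms of the second species.

We first build a trial state. Let $(\rho_0,w_0)$ be a nonnegative ground state at $p=0$. Truncating $\rho_0$ at $1$, and then taking the symmetric decreasing rearrangements of $1-\rho_0$ and $w_0$, does not increase the energy. This follows from the P\'olya-Szeg\H{o} and Hardy-Littlewood inequalities \cite{LL}. By (\ref{iso}) we may thus assume that $\rho_0\le1$ everywhere and $\rho_0<\frac12$ for $r<c\sqrt N$. Take the vortex pair
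\[
u_p=\chi(r)\,\chi(|\mathbf r-\mathbf a|)\,e^{i\arg\mathbf r-i\arg(\mathbf r-\mathbf a)},\qquad|\mathbf a|=p .
\]
It has $E_0(u_p)=2\pi\ln p+O(1)$ and $|\mathbf q(u_p)|=2\pi p+O(1)$, and $|\nabla u_p|\ge1/(2r)$ for $1\le r\le p/3$.

In the energy of $(\rho_0u_p,w_0)$, the cross term $\frac14\int\nabla\rho_0^2\cdot\nabla|u_p|^2$ is bounded after integration by parts. The potential energy increases only in the two cores, by a bounded amount. Hence
\[
E(\rho_0u_p,w_0)\le e(0)+E_0(u_p)-\tfrac12\int(1-\rho_0^2)|\nabla u_p|^2+C .
\]
The last integral is at least $c\ln N$. The factor $\rho_0$ changes $\mathbf q$ by at most $\|1-\rho_0^2\|\,\|\nabla u_p\|\le C\sqrt{N\ln N}=o(p)$. We can therefore rotate the trial state so that $q=p$, and obtain
\begin{equation}\label{gain}
e(p)\le e(0)+2\pi\ln p-c\ln N .
\end{equation}

Now consider any ground state. By (\ref{gain}) it has $T\le C\ln N$ and $q=p+o(p)$, and it satisfies (\ref{conf}). Averaging with respect to $dR/R$ over $[N^{1/2+\delta/4},N^{1/2+\delta/2}]$, we find a circle $r=R$ with
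\[
R\oint\frac{|\mathbf J|^2}{\rho^2}\le C,\qquad \oint\mathcal H\le\frac{C\ln N}R=o(1).
\]
On this circle $\rho$ is uniformly close to $1$, by the one-dimensional Sobolev inequality. Continue the inner part of $(\rho,w)$ to $(1,0)$ across a unit collar, and apply (\ref{dil2}) with $\nu=1-CN^{-1}\ln^2N$. This shows that the part of $K+\Pi$ in $r<R$ is at least $I-o(1)$. Consequently
\begin{equation}\label{out}
\tfrac12\int_{r>R}|\nabla u|^2\le e(p)-e(0)+o(1).
\end{equation}

Suppose that the winding on the circle is zero. We can then erase the bubble. Define $u'=u$ outside the circle. Inside, extend the phase harmonically, and let the modulus pass to $1$ across a unit collar. The Dirichlet integral of the harmonic extension is at most $R\oint|\mathbf J|^2/\rho^4$, so the scalar energy inside is bounded. The impulse changes by at most
\[
\int_{r<R}\big(|\mathbf J(u)|+|\mathbf J(u')|\big)\le CR\sqrt{\ln N}=o(p).
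\]
By (\ref{conf}), the potential energy of $u'$ is at most $C\ln^2N$. That of $u''(\mathbf r)=u'(\mathbf r\ln N)$ is therefore bounded. From (\ref{gain}) and (\ref{out}),
\[
E_0(u'')\le2\pi\ln p-c\ln N+C,\qquad q(u'')\ge\frac p{2\ln N}.
\]
But (\ref{scalar}) requires $E_0(u'')\ge2\pi\ln p-2\pi\ln\ln N-C$. This contradiction shows that the winding is nonzero.

A horizontal line of symmetry would bisect the mass. Since $w>0$, it would be the axis $y=0$ through the centre of the circle. Reflection reverses the orientation of the circle, so the winding would vanish. Theorem~3 is proved.

\emph{Conclusions.-} We have proved that planar bubble-droplet molecules exist and form a stable set at every impulse above the critical mass, and above a critical impulse otherwise. The dipolar flow around a moving molecule prevents both its splitting and its evaporation. For heavy droplets the largest ground-state speed is of order $\sqrt{\ln N/N}$. In the range of Theorem~3, a symmetric pair of filled vortices is never the ground state.

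These results concern energy minimizers, and do not exclude faster or symmetric waves of higher energy. We have not settled uniqueness, existence at $|p|=p_c>0$, or whether a ground state with $p\ne0$ can have $U=0$.

\end{document}
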